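\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\e}{\mathbf e}
\newcommand{\vx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hh}{\widehat h}

\begin{document}

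\title[Nonlinear congruential sequences]{On the distribution of nonlinear congruential sequences for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an unbounded integer sequence obtained by iterating a polynomial of degree at least two, such as $x^2+1$, or a H\'enon map. We prove that there is a density one set of moduli $N$ along which the sequence is uniformly distributed modulo $N$ over its period, in every dimension. For almost all $N$ the same is true of segments whose length divided by $\log\log N$ tends to infinity, and this range is best possible. Earlier discrepancy bounds for general polynomials and moduli require the segment, and hence the period, to have length $N^{1-o(1)}$. Our results are unconditional and use no lower bound for the period. The method also shows that for almost all $N$ the first $K$ digits of $1/N$ are normal as soon as $K/\log N\to\infty$.
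\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Congruential generators and uniform distribution}
Iterating a polynomial modulo an integer is a classical way of producing pseudorandom numbers, and the first property asked of such numbers is uniform distribution. We establish it here for every nonlinear polynomial and almost every modulus. The argument combines the Chinese Remainder Theorem and sieve ideas with heights from arithmetic dynamics.

Let $f\in\Z[T]$ have degree $d$, let $c,u_{-1},u_0\in\Z$, and define
\begin{equation}\label{eq:rec}
u_{k+1}=f(u_k)+c\,u_{k-1},\qquad k=0,1,\ldots.
\end{equation}
For $c=0$ the reduction of this sequence modulo $N$ is the usual \emph{congruential generator}. For $c\ne0$ and $d\ge2$ it is an orbit of a H\'enon map. Given $s\ge1$, we form the points
\begin{equation}\label{eq:points}
\left(\left\{\frac{u_k}N\right\},\ldots,\left\{\frac{u_{k+s-1}}N\right\}\right)\in[0,1)^s,\qquad k_0\le k<k_0+K.
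\end{equation}
Their \emph{discrepancy} $D_s(N;k_0,K)$ is the supremum, over all boxes in $[0,1)^s$, of the absolute difference between the proportion of the points lying in the box and its volume. The sequence is eventually periodic modulo $N$, and we write $D_s(N)$ for the discrepancy over one full period of the periodic part.

Some moduli must be excluded. For instance, if $c=0$ and $N$ divides some $u_{k+1}-u_k$, then the sequence is eventually constant modulo $N$. We therefore ask whether
\begin{equation}\label{eq:question}
\lim_{\substack{N\to\infty\\ N\in\cN}}D_s(N)=0
\end{equation}
for a set $\cN$ of asymptotic density one, and how short a segment can replace the period.

For linear generators one has the theory of exponential sums over multiplicative subgroups. Korobov~\cite{Kor} and Niederreiter~\cite{Nie} treated segments of length $N^{1/2+\varepsilon}$. The sum-product estimates of~\cite{BGK,Bou} reach subgroups of size $N^\varepsilon$, under suitable conditions on multiplicative orders.

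\subsection{Nonlinear generators}
Much less is known when $d\ge2$. Niederreiter and Shparlinski~\cite{NS} obtained a nontrivial discrepancy bound for an arbitrary polynomial modulo a prime. It was improved in~\cite{NW} and extended to recurrences of higher order in~\cite{GNS}. El-Mahassni, Shparlinski and Winterhof~\cite{ESW} gave a version for a class of moduli which contains almost all integers. All these bounds need a segment of length $N^{1-o(1)}$ inside one period. Stronger results are available for maps with additional structure, such as the power generator~\cite{FS} and certain triangular systems~\cite{OS}.

For a polynomial like $T^2+1$, the birthday heuristic predicts orbits of length about $p^{1/2}$ modulo a prime $p$, far below this range. The lower bounds that can be proved for almost all $p$ are only of logarithmic size~\cite{AG,Sil}.

Averaging over composite moduli can produce equidistribution by itself, as in the work of Hooley~\cite{Hoo} and of Kowalski and Soundararajan~\cite{KS}. This applies to sets of residues which are products of their local components. A cycle modulo $N$ is such a product only when the local periods are pairwise coprime, and for nonlinear maps there is no control of their common factors.

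Our main result avoids any discussion of periods.

\begin{theorem}\label{thm:main}
Suppose that $d\ge2$ and that the sequence~\eqref{eq:rec} is unbounded. For every $s\ge1$ and $\varepsilon>0$ there is a constant $C$ such that
\[
\frac1X\sum_{N\le X}D_s(N;k_0,K)\le\varepsilon
\]
for all $X\ge C$, all $k_0\ge0$ and all $K\ge C\log\log X$.
\end{theorem}

The uniformity in $k_0$ and $K$ lets us pass to full periods.

\begin{cor}\label{cor:period}
Under the assumptions of Theorem~\ref{thm:main}, there is a set $\cN$ of asymptotic density one such that~\eqref{eq:question} holds for every $s\ge1$.
\end{cor}

The examples include the sequence $u_{k+1}=u_k^2+1$ of Pollard's rho method, Sylvester's sequence, the Fermat numbers and all non-periodic integer orbits of the H\'enon maps above.

\begin{rem}
Neither hypothesis of Theorem~\ref{thm:main} on the size of the sequence or of $K$ can be dropped. A bounded sequence is clearly not uniformly distributed. Moreover, since $\log(2+|u_k|)\ll d^k$, we have $|u_k|\le X^{1/2}$ for $k\le(\log\log X)/\log d-O(1)$. Hence, if $C$ is fixed and $K\le C\log\log X$, then $D_s(N;0,K)$ is bounded away from zero for all $X^{3/4}<N\le X$.
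\end{rem}

The same proof gives the optimal range for the linear generator.

\begin{theorem}\label{thm:linear}
Let $q\ge2$ be an integer and $u_k=q^k$. For every $\varepsilon>0$ there is a constant $C$ such that
\[
\frac1X\sum_{N\le X}D_1(N;k_0,K)\le\varepsilon
\]
for all $X\ge C$, all $k_0\ge0$ and all $K\ge C\log X$.
\end{theorem}

Thus, if $K/\log X\to\infty$, then for all but $o(X)$ integers $N\le X$ any fixed block of digits has asymptotically its expected frequency among the first $K$ base $q$ digits of $1/N$. This fails for $K=O(\log X)$, because the expansion starts with about $\log N/\log q$ zeros.

We make no claim about the rate of convergence, and the corresponding questions for prime moduli remain open.

\subsection{Plan of the proof}
The proof of Theorem~\ref{thm:main} has five steps.

\begin{itemize}
\item[(i)] By van der Corput's method, it is enough to find cancellation in $\sum_{N\le X}\e(t/N)$ for most of the values $t=F(\vx_k)$, where $F$ is a fixed nonconstant polynomial and $\vx_k$ is the state of the generator at time $k$. Vinogradov's method, see~\cite[Chapter~8]{IK}, requires roughly $\log|t|<(\log X)^{3/2}$, whereas our $t$ are arbitrarily large.

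\item[(ii)] A typical $N$ can be written as $p\ell n$ with two small primes $p$ and $\ell$, where $\ell$ is much smaller than $p$. By the Chinese Remainder Theorem, once $\lfloor t/n\rfloor$ is fixed modulo all the primes $\ell$, the sum over $\ell$ is a short Kloosterman sum modulo $p$. It is large only if $\lfloor t/n\rfloor$ lies in one of very few classes modulo $p$.

\item[(iii)] Comparing different $n$, we deduce that there is cancellation unless $t$ is congruent to one rational number of height at most $X^2$ modulo a positive proportion of the primes $p$ in a dyadic interval (\S\ref{sec:sums}).

\item[(iv)] If this happens often along the orbit, then modulo many primes the orbit passes through two algebraic points of small height at times about $\log\log X$ apart. These congruences force an equality, and canonical heights show that the points are preperiodic (\S\ref{sec:orbits}).

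\item[(v)] We use only primes $p$ modulo which the orbit avoids the relevant preperiodic points. A positive proportion of primes have this property, and this is enough to conclude (\S\ref{sec:average} and \S\ref{sec:proofs}).
\end{itemize}

\subsection{Notation}
We put $\e(z)=\exp(2\pi iz)$ and $\e_m(z)=\e(z/m)$. In the argument of $\e_m$, a bar denotes the inverse modulo $m$. The letters $p$ and $\ell$ are reserved for primes, and $\#\cS$ is the size of a finite set $\cS$.

We use $U\ll V$ and $U=O(V)$ interchangeably. Implied constants may depend on the sequence and on objects declared to be fixed, but never on $X$, $t$, $k$, $k_0$ or $K$. The parameter $X$ is always large, $o(1)$ refers to $X\to\infty$, and
\[
\Lambda=\log\log X.
\]

Let $\cR$ be the set of fractions $a/b$ in lowest terms with $|a|\le X^2$ and $1\le b\le X^2$. For $t\in\Z$ and $\rho=a/b\in\cR$, the congruence $t\equiv\rho\bmod p$ means that $p\mid bt-a$. For a finite set $\cA$ of primes we define
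\[
\cA(t,\rho)=\{p\in\cA:~t\equiv\rho\bmod p\},\qquad M(t,\cA)=\max_{\rho\in\cR}\#\cA(t,\rho).
\]

\section{Exponential sums over the modulus}\label{sec:sums}

\subsection{Large values of short Kloosterman sums}
From now on $P$ and $L$ denote powers of $2$ in the ranges
\begin{equation}\label{eq:ranges}
\exp(\Lambda^2)\le P\le\exp(\Lambda^3),\qquad \exp(\Lambda^{1/2})\le L\le\exp(\Lambda/2).
\end{equation}
We use these ranges through the relations
\[
\log X=P^{o(1)},\qquad L=P^{o(1)},\qquad \log P=L^{o(1)},\qquad Pe^L=X^{o(1)}.
\]
Let $\cA$ be any set of primes in $(P,2P]$, and let $\cL$ be the set of all primes in $(L,2L]$.

The first lemma is the moment argument with reciprocals of primes due to Karatsuba~\cite{Kar}, see also~\cite{BG}, with an additional average over the modulus.

\begin{lemma}\label{lem:large}
For any complex numbers $\beta_{p,\ell}$ with $|\beta_{p,\ell}|\le1$, there are at most $P^{21/20}$ pairs $(p,z)$ with $p\in\cA$ and $z\in\Z/p\Z$ such that
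\[
\left|\sum_{\ell\in\cL}\beta_{p,\ell}\,\e_p(z\overline\ell)\right|\ge L^{49/50}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\lceil\log P/\log L\rceil$. Then $P\le L^\nu\le P^{1+o(1)}$ and $\nu=L^{o(1)}$, so that $\nu^\nu=P^{o(1)}$. By orthogonality, the sum over $z$ of the $2\nu$-th powers of the absolute values above is at most $p$ times the number of $(\ell_1,\ldots,\ell_{2\nu})\in\cL^{2\nu}$ for which $p$ divides the integer
\[
\ell_1\cdots\ell_{2\nu}\left(\frac1{\ell_1}+\cdots+\frac1{\ell_\nu}-\frac1{\ell_{\nu+1}}-\cdots-\frac1{\ell_{2\nu}}\right).
\]
Since $\nu<L$, this integer is zero only if the last $\nu$ primes are a permutation of the first $\nu$. This happens for at most $\nu^\nu L^\nu$ tuples. Otherwise the integer has absolute value at most $2\nu(2L)^{2\nu}=P^{2+o(1)}$, so at most two primes of $\cA$ divide it. Summing over $p$, we obtain
\[
\sum_{p\in\cA}\sum_{z\in\Z/p\Z}\left|\sum_{\ell\in\cL}\beta_{p,\ell}\,\e_p(z\overline\ell)\right|^{2\nu}
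\le2P\left(P\nu^\nu L^\nu+2L^{2\nu}\right)\le P^{1+o(1)}L^{2\nu}.
\]
The number of pairs is therefore at most $P^{1+o(1)}L^{\nu/25}=P^{26/25+o(1)}$.
\end{proof}

\subsection{The Chinese Remainder Theorem and a trilinear sum}
In the next proof we count coincidences among residues, in the spirit of Gallagher's larger sieve~\cite{Gal}.

\begin{lemma}\label{lem:trilinear}
Uniformly in $t\in\Z$ and in $\cA$, we have
\[
\left|\sum_{p\in\cA}\sum_{\ell\in\cL}\sum_{n\le X/(p\ell)}\e\left(\frac t{p\ell n}\right)\right|
\le X\,\frac{\#\cL}L\,\frac{M(t,\cA)}P+O\left(XL^{-1/50}\right).
\]
\end{lemma}

\begin{proof}
Put $Y=X/(PL)$ and $H=\lfloor X^{1/10}\rfloor$. Every $n$ in the sum is at most $Y$.

\smallskip
\emph{Step 1: splitting the phase.} Divide $[1,Y]$ into at most $Y/H+1$ intervals of at most $H$ consecutive integers. Replace the condition $p\ell n\le X$ by $p\ell n_0\le X$, where $n_0$ is the least element of the interval containing $n$. This affects $O(PLH)$ terms.

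Write $t=nz_n+r_n$ with $z_n\in\Z$ and $0\le r_n<n$. By the Chinese Remainder Theorem,
\[
\e\left(\frac t{p\ell n}\right)=\e\left(\frac{z_n}{p\ell}\right)+O\left(\frac1{PL}\right)
=\e_\ell(z_n\overline p)\,\e_p(z_n\overline\ell)+O\left(\frac1{PL}\right),
\]
and the error terms contribute $O(Y)$ in total.

We split each interval into \emph{classes} according to the residue of $z_n$ modulo $\prod_{\ell\in\cL}\ell=e^{O(L)}=X^{o(1)}$. The classes with fewer than $P$ elements contain at most $X^{9/10+o(1)}$ integers altogether, and we discard them. For $n$ in a given class $\cC$, the sum over $\ell$ is
\[
S(p,n)=\sum_{\ell\in\cL}\beta_{p,\ell}\,\e_p(z_n\overline\ell),
\]
where $\beta_{p,\ell}=\e_\ell(z_n\overline p)$ if $p\ell n_0\le X$, and $\beta_{p,\ell}=0$ otherwise. These coefficients depend on $\cC$ but not on $n\in\cC$.

Call $(p,n)$ \emph{large} if $|S(p,n)|\ge L^{49/50}$. The other pairs contribute at most $PYL^{49/50}=XL^{-1/50}$, and each large pair contributes at most $\#\cL$. Hence it suffices to show that the number of large pairs is at most
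\begin{equation}\label{eq:goal}
YM(t,\cA)+O\left(YP^{19/20}\right).
\end{equation}

Call $(p,n)$, with $n\in\cC$, \emph{crowded} if $z_{n'}\equiv z_n\bmod p$ for at least $P^{-1/10}\#\cC$ elements $n'\in\cC$. By Lemma~\ref{lem:large}, each class $\cC$ gives at most $P^{21/20}P^{-1/10}\#\cC$ pairs which are large but not crowded. So it remains to bound the number of crowded pairs by~\eqref{eq:goal}.

\smallskip
\emph{Step 2: coincidences give rational numbers.} For distinct $n,n'$ in the same class, put $h=n'-n$ and
\[
\rho(n,n')=\frac{r_nn'-r_{n'}n}h\in\cR.
\]
Then $0<|h|<H$, the number $h\rho(n,n')$ is an integer of absolute value at most $X^2$, and
\begin{equation}\label{eq:identity}
nn'(z_n-z_{n'})=h\left(t-\rho(n,n')\right).
\end{equation}
In particular,
\begin{equation}\label{eq:collision}
z_n\equiv z_{n'}\bmod p\quad\Longrightarrow\quad p\mid h\ \text{ or }\ t\equiv\rho(n,n')\bmod p.
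\end{equation}

Call $\rho\in\cR$ \emph{rich} if $\#\cA(t,\rho)\ge P^{3/4}$. For distinct fractions $a/b$ and $a'/b'$ in $\cR$, every prime in $\cA(t,a/b)\cap\cA(t,a'/b')$ divides $ab'-a'b\ne0$. This intersection thus has $O(\log X)$ elements. If there were $\lceil2P^{1/4}\rceil$ rich fractions, the union of their sets would have at least $2P-O(P^{1/2}\log X)>\#\cA$ elements. Hence there are at most $2P^{1/4}$ rich fractions.

Say that $\rho$ is \emph{attached} to $n$ if $\rho=\rho(n,n')$ for some $n'\ne n$ in the class of $n$. Suppose that two distinct rich fractions $\rho_1$ and $\rho_2$ are attached to $n$, with corresponding differences $h_1$ and $h_2$. By~\eqref{eq:identity}, $n$ divides both $h_1(t-\rho_1)$ and $h_2(t-\rho_2)$. It therefore divides the nonzero integer $h_1h_2(\rho_1-\rho_2)$, whose absolute value is at most $2HX^2$. There are $O(P^{1/2}H^2)$ choices for $\rho_1,\rho_2,h_1,h_2$. By the divisor bound there are at most $X^{1/5+o(1)}$ such $n$, and their contribution is negligible.

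\smallskip
\emph{Step 3: counting crowded pairs.} Now fix $n\in\cC$ with at most one rich fraction attached to it. Let $\cG$ be the set of $p\in\cA$ such that $(p,n)$ is crowded, with the primes of $\cA(t,\rho)$ removed if a rich $\rho$ is attached to $n$. At most $M(t,\cA)$ primes are removed.

We count the pairs $(p,n')$ with $p\in\cG$, $n'\in\cC\setminus\{n\}$ and $z_n\equiv z_{n'}\bmod p$. Since $\#\cC\ge P$, each $p\in\cG$ occurs in at least $\frac12P^{-1/10}\#\cC$ of them. By~\eqref{eq:collision}, a given $n'$ occurs in $O(\log X)$ of them if $\rho(n,n')$ is rich, and in at most $P^{3/4}+O(\log X)$ otherwise. It follows that $\#\cG\ll P^{17/20}$. Thus $(p,n)$ is crowded for at most $M(t,\cA)+O(P^{17/20})$ primes $p$. Summing over $n\le Y$ gives~\eqref{eq:goal}.
\end{proof}

\subsection{Prime factors of typical integers}
We pass to the sum over all $N\le X$ by means of the Tur\'an--Kubilius inequality, as in K\'atai~\cite{Kat}.

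\begin{prop}\label{prop:sum}
Fix a set $\cP$ of primes of positive lower density among the primes. Put $\cA_P=\cP\cap(P,2P]$ and $\lambda=\sum_P\sum_{p\in\cA_P}1/p$, where $P$ runs over the powers of $2$ in~\eqref{eq:ranges}. Then, uniformly in $t\in\Z$,
\[
\frac1X\left|\sum_{N\le X}\e(t/N)\right|\le\frac2\lambda\sum_P\frac{M(t,\cA_P)}P+O\left((\log\Lambda)^{-1/2}\right).
\]
\end{prop}

\begin{proof}
Let $\cL_L$ be the set of primes in $(L,2L]$, and let $\mu=\sum_L\sum_{\ell\in\cL_L}1/\ell$. Partial summation gives $\lambda\gg\log\Lambda$ and $\mu\gg\log\Lambda$. Let $\omega_1(N)$ and $\omega_2(N)$ count the prime divisors of $N$ in $\bigcup_P\cA_P$ and in $\bigcup_L\cL_L$, respectively. These two sets are disjoint. The Tur\'an--Kubilius inequality~\cite[Chapter~III.3]{Ten} yields
\[
\sum_{N\le X}(\omega_1(N)-\lambda)^2\ll X\lambda,\qquad\sum_{N\le X}(\omega_2(N)-\mu)^2\ll X\mu.
\]
By the Cauchy inequality,
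\[
\sum_{N\le X}\left|\frac{\omega_1(N)\omega_2(N)}{\lambda\mu}-1\right|\ll X(\log\Lambda)^{-1/2}.
\]
Up to an error of this size, the sum in question is therefore
\[
\frac1{\lambda\mu}\sum_{P,L}\sum_{p\in\cA_P}\sum_{\ell\in\cL_L}\sum_{n\le X/(p\ell)}\e\left(\frac t{p\ell n}\right).
\]
We apply Lemma~\ref{lem:trilinear} to each of the $O(\Lambda^4)$ pairs $(P,L)$. The error terms add up to $O(X\Lambda^4\exp(-\Lambda^{1/2}/50))$. Since $\sum_L\#\cL_L/L\le2\mu$, the result follows.
\end{proof}

\section{Orbits and points of small height}\label{sec:orbits}

\subsection{Preliminaries}
Throughout this section we assume the hypotheses of Theorem~\ref{thm:main}. If $c=0$, we put
\[
\kappa=1,\qquad g=f,\qquad \vx_k=u_k.
\]
If $c\ne0$, we put
\[
\kappa=2,\qquad g(x,y)=(y,f(y)+cx),\qquad \vx_k=(u_{k-1},u_k).
\]
In both cases $\vx_k=g^k(\vx_0)\in\Z^\kappa$, where $g^k$ is the $k$-th iterate, and $\vx_0$ is not preperiodic. For $\kappa=2$ the map $g$ is a polynomial automorphism over $\Q$ of dynamical degree $d$.

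Let $\varphi_i$ be the last coordinate of $g^i$. Then $u_{k+i}=\varphi_i(\vx_k)$, and $\varphi_i$ has degree $d^i$ in the last variable.

Let $h$ denote the absolute logarithmic Weil height on $\Qbar^\kappa$. We use the canonical height $\hh:\Qbar^\kappa\to[0,\infty)$, constructed by Call and Silverman~\cite{CS} for $\kappa=1$ and by Kawaguchi~\cite{Kaw} for $\kappa=2$. It has the following properties:
\begin{itemize}
\item $h\ll\hh+1$ and $\hh\ll h+1$;
\item $\hh(\xi)=0$ if and only if $\xi$ is preperiodic;
\item $\hh\circ g=d\,\hh$ if $\kappa=1$, and $\hh\circ g+\hh\circ g^{-1}=(d+1/d)\,\hh$ if $\kappa=2$.
\end{itemize}
Thus $\hh(g^j(\xi))=\alpha d^j+\beta d^{-j}$ for some $\alpha,\beta\ge0$ depending on $\xi$. (For $\kappa=2$ the signs follow by letting $j\to\pm\infty$.) Consequently
\begin{equation}\label{eq:convex}
\hh(g^j(\xi))\le d^{j-i}\,\hh(g^i(\xi))+d^{-j}\,\hh(\xi),\qquad0\le j\le i.
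\end{equation}
By Northcott's theorem, among the points of bounded degree over $\Q$ only finitely many are preperiodic, and the positive values of $\hh$ are bounded away from zero.

\subsection{Recovering a point from two values}
The following is a quantitative form of the fact that H\'enon maps have no invariant curves~\cite{BS}.

\begin{lemma}\label{lem:curves}
Let $\kappa=2$, let $F\in\C[x,y]$ have degree $e\ge1$, and let $i\ge2e$. There is no curve in $\C^2$ on which both $F$ and $F\circ g^i$ are constant.
\end{lemma}

\begin{proof}
Suppose that $V$ is an irreducible such curve. Then $V$ and $g^i(V)$ have degree at most $e$. Choose a place of the function field of $V$ at which $x$ or $y$ has a pole. Put $\varphi_{-1}=x$, and for $k\ge-1$ let $\pi_k\ge0$ be the order of the pole of $\varphi_k$ at this place. The degree bounds give $\pi_{-1}\le e$ and $\pi_i\le e$. Since $g^k=(\varphi_{k-1},\varphi_k)$ is an automorphism, $\pi_{k-1}$ and $\pi_k$ are never both zero.

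The integers $\pi_{-1},\ldots,\pi_e$ cannot be strictly decreasing. Hence $\pi_k\ge\pi_{k-1}$ for some $0\le k\le e$, and then $\pi_k\ge1$. From $\varphi_{k+1}=f(\varphi_k)+c\varphi_{k-1}$ we obtain $\pi_{k+1}=d\pi_k$. By induction $\pi_i\ge d^{i-e}\ge2^e>e$, a contradiction.
\end{proof}

\begin{cor}\label{cor:nonconstant}
If $\varphi$ is a nonconstant polynomial in $\kappa$ variables and $j>j'\ge0$, then $\varphi\circ g^j-\varphi\circ g^{j'}$ is nonconstant.
\end{cor}

\begin{proof}
For $\kappa=1$ it is enough to compare degrees. For $\kappa=2$, if the difference were constant, then $\varphi\circ g^{(j-j')r}-\varphi$ would be constant for every $r\ge1$. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

We say that a nonzero polynomial $G\in\Z[T]$ is \emph{$D$-small} if its degree is at most $D$ and its coefficients have absolute value at most $X^D$. We say that $G$ \emph{annihilates} $\vx\in\Z^\kappa$ modulo $p$ if each coordinate of $\vx$ is a root of $G$ modulo $p$.

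\begin{lemma}\label{lem:locate}
Fix a nonconstant integer polynomial $F$ in $\kappa$ variables and an integer $i\ge2\deg F$. There is $D=D(g,F,i)$ with the following property. For any $\rho,\rho'\in\cR$ there is a $D$-small polynomial which annihilates $\vx$ modulo $p$ whenever $\vx\in\Z^\kappa$ and $p$ satisfy
\[
F(\vx)\equiv\rho\bmod p,\qquad F(g^i(\vx))\equiv\rho'\bmod p.
\]
\end{lemma}

\begin{proof}
Write $\rho=a/b$ and $\rho'=a'/b'$. For $\kappa=1$ we take $bF-a$.

Let $\kappa=2$, and put $F_1=bF-a$ and $F_2=b'(F\circ g^i)-a'$. By Lemma~\ref{lem:curves}, these polynomials are coprime in $\Q[x,y]$, and each of the two variables occurs in at least one of them. Their resultants with respect to $y$ and to $x$ are therefore nonzero polynomials $G_1(x)$ and $G_2(y)$ in the ideal $(F_1,F_2)$ of $\Z[x,y]$. They have degree $O(1)$ and coefficients of size $X^{O(1)}$, so we can take $G_1(T)G_2(T)$.
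\end{proof}

\subsection{Good primes}
We need the following case of a theorem of Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker~\cite[Theorem~3.1]{BGHKST}.

\begin{lemma}\label{lem:avoid}
Let $E$ be a number field, and let $f\in E[T]$ have degree at least $2$. Let $\cZ\subseteq E$ be a finite set of preperiodic points of $f$, and let $u\in E$ be a point which is not preperiodic. Then there are an integer $k_1$ and a set of primes $\fp$ of $E$ of positive density such that $f^k(u)\not\equiv\xi\bmod\fp$ for all these $\fp$, all $\xi\in\cZ$ and all $k\ge k_1$.
\end{lemma}

Let $\cZ_D$ be the finite set of preperiodic points of $g$ of degree at most $D^2$ over $\Q$. We call $p$ \emph{$D$-good} if, for every prime $\fp$ of $\Qbar$ above $p$, all $\xi\in\cZ_D$ are $\fp$-integral and
\[
\vx_k\not\equiv\xi\bmod\fp,\qquad k\ge0,\quad\xi\in\cZ_D.
\]

\begin{lemma}\label{lem:good}
For every $D$, the $D$-good primes have positive lower density.
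\end{lemma}

\begin{proof}
The integrality condition fails for only finitely many $p$.

Let $\kappa=1$. We apply Lemma~\ref{lem:avoid} with $\cZ=\cZ_D$, $u=u_0$ and the Galois extension $E=\Q(\cZ_D)$. The rational primes below the resulting primes $\fp$ have positive lower density. As $\cZ_D$ is stable under the Galois group and $u_k\in\Z$, the conclusion for one prime above $p$ implies it for all of them. Finally $u_k\notin\cZ_D$, so the indices $k<k_1$ exclude only finitely many primes.

Let $\kappa=2$. The points of $\cZ_D$ are then periodic, say with common period $m$. If $\vx_k\equiv\xi\bmod\fp$, then $\vx_{k+m}\equiv\vx_k\bmod p$. For $p\nmid c$ the map $g$ is invertible modulo $p$, and hence $\vx_m\equiv\vx_0\bmod p$. Since $\vx_m\ne\vx_0$, all but finitely many primes are $D$-good.
\end{proof}

\subsection{Congruences at two distant times}

\begin{lemma}\label{lem:separation}
Fix $D$. Let $G$ and $G'$ be $D$-small, and let $k\ge0$ and $i\ge4\Lambda$. There are $O(d^i\log X)$ $D$-good primes $p$ modulo which $G$ annihilates $\vx_k$ and $G'$ annihilates $\vx_{k+i}$.
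\end{lemma}

\begin{proof}
We discard the $O(\log X)$ primes dividing the leading coefficient of $GG'$. For any other prime $p$ as in the statement, choose $\fp$ above $p$. There are $\fp$-integral points $\xi,\xi'\in\Qbar^\kappa$, whose coordinates are roots of $G$ and of $G'$ respectively, such that
\[
\vx_k\equiv\xi\bmod\fp,\qquad\vx_{k+i}\equiv\xi'\bmod\fp.
\]
Hence $g^i(\xi)\equiv\xi'\bmod\fp$. There are $O(1)$ possible pairs $(\xi,\xi')$. Both points have degree at most $D^2$ and height $O(\log X)$.

Suppose that $g^i(\xi)=\xi'$. By~\eqref{eq:convex} with $j=\lfloor i/2\rfloor$,
\[
\hh(g^j(\xi))\ll2^{-2\Lambda}\log X=o(1).
\]
As $g^j(\xi)$ has degree at most $D^2$, its canonical height must vanish. Then $\xi\in\cZ_D$, which is impossible since $p$ is $D$-good.

Thus some coordinate $\gamma$ of $g^i(\xi)-\xi'$ is nonzero. It has bounded degree. Iterating $h(g(\eta))\le d\,h(\eta)+O(1)$, we see that $h(\gamma)\ll d^i\log X$. So $\gamma$ has positive valuation at a prime above $p$ for only $O(d^i\log X)$ rational primes $p$.
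\end{proof}

\section{Averaging along the orbit}\label{sec:average}

In this section and the next, $\cK=\{k_0,\ldots,k_0+K-1\}$ with $k_0\ge0$.

\subsection{Almost disjoint sets of primes}

\begin{lemma}\label{lem:disjoint}
Let $\cS_0,\cS_1,\ldots$ be subsets of $\cA$, and let $I$ and $W$ be positive integers. Suppose that $\#(\cS_k\cap\cS_{k+i})\le P^{1/2}$ whenever $k\ge0$ and $I\le i\le WI$. Then
\[
\sum_{k\in\cK}\#\cS_k\le\left(\frac KW+I\right)\left(\#\cA+W^2P^{1/2}\right).
\]
\end{lemma}

\begin{proof}
The interval $\cK$ is covered by at most $K/W+I$ progressions of length $W$ and difference $I$. Along each of them, inclusion--exclusion bounds the sum of the $\#\cS_k$ by $\#\cA+W^2P^{1/2}$.
\end{proof}

\subsection{Cancellation for most times}

\begin{prop}\label{prop:average}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $t_k=F(\vx_k)$, with $\vx_k$ as in \S\ref{sec:orbits} and a fixed nonconstant integer polynomial $F$, and $K/\Lambda\to\infty$;
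\item[(b)] $t_k=mq^k$, with fixed integers $m\ne0$ and $q\ge2$, and $K/\log X\to\infty$.
\end{itemize}
Then, as $X\to\infty$, uniformly in $k_0$,
\[
\frac1K\sum_{k\in\cK}\left|\frac1X\sum_{N\le X}\e(t_k/N)\right|\to0.
\]
\end{prop}

\begin{proof}
Fix a positive integer $R$. We find a set $\cP$ of positive lower density such that, for every $P$ in~\eqref{eq:ranges} and $\cA=\cA_P$,
\begin{equation}\label{eq:M}
\frac1K\sum_{k\in\cK}M(t_k,\cA)\le\left(\frac2R+o(1)\right)\#\cA+O\left(P^{1/2}\right).
\end{equation}
Since $\sum_P\#\cA_P/P\le2\lambda$, Proposition~\ref{prop:sum} then bounds the average in the statement by $8/R+o(1)$. As $R$ is arbitrary, this suffices.

Given $\cA$, choose for each $k\ge0$ a fraction $\rho_k\in\cR$ such that the set $\cS_k=\cA(t_k,\rho_k)$ has $M(t_k,\cA)$ elements.

\smallskip
\emph{Case (a).} Let $i_0=2\deg F$, and choose $D$ for which Lemma~\ref{lem:locate} holds with each of $i=i_0,2i_0,\ldots,Ri_0$. We take $\cP$ to be the set of $D$-good primes, which is allowed by Lemma~\ref{lem:good}. Put
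\[
\cS_{k,r}=\cS_k\cap\cS_{k+ri_0},\qquad1\le r\le R.
\]
For a given $p$, consider those $k\in\cK$ for which $p$ lies in $\cS_k$ but in none of the sets $\cS_{k,r}$. Two such $k$ in the same class modulo $i_0$ differ by more than $Ri_0$, so there are at most $K/R+i_0$ of them. Hence
\begin{equation}\label{eq:pairs}
\sum_{k\in\cK}\#\cS_k\le\left(\frac KR+i_0\right)\#\cA+\sum_{r=1}^R\sum_{k\in\cK}\#\cS_{k,r}.
\end{equation}

By Lemma~\ref{lem:locate}, for each $k$ and $r$ a single $D$-small polynomial annihilates $\vx_k$ modulo all $p\in\cS_{k,r}$. Let $I=\lceil4\Lambda\rceil$. For $I\le i\le R^2I$, Lemma~\ref{lem:separation} gives
\[
\#(\cS_{k,r}\cap\cS_{k+i,r})\ll d^i\log X\le\exp(O(\Lambda))=P^{o(1)}.
\]
We can therefore apply Lemma~\ref{lem:disjoint} with $W=R^2$, and obtain
\[
\sum_{k\in\cK}\#\cS_{k,r}\le\left(\frac K{R^2}+I\right)\left(\#\cA+R^4P^{1/2}\right).
\]
Together with~\eqref{eq:pairs} and $I=o(K)$, this proves~\eqref{eq:M}.

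\smallskip
\emph{Case (b).} Let $\cP$ be the set of all primes, and let $I=\lceil6\log X\rceil$, so that $q^I>X^4$. Suppose that $I\le i\le RI$ and $p\in\cS_k\cap\cS_{k+i}$. Write $\rho_k=a/b$ and $\rho_{k+i}=a'/b'$. Since $p\nmid mq$, we have $a\ne0$. From $t_{k+i}=q^it_k$ we see that $p$ divides $q^iab'-a'b$. This integer is nonzero because $q^i>X^4\ge|a'b|$, and it has $O(\log X)$ prime divisors. Lemma~\ref{lem:disjoint} with $W=R$ now gives~\eqref{eq:M}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
It is enough to show that the average of $D_s(N;k_0,K)$ tends to zero, uniformly in $k_0$, when $X\to\infty$ and $K/\Lambda\to\infty$. By the Erd\H os--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DT}, applied to the points~\eqref{eq:points}, this follows once we prove
\begin{equation}\label{eq:weyl}
\frac1X\sum_{N\le X}\left|\frac1K\sum_{k\in\cK}\e\left(\frac{m_0u_k+\cdots+m_{s-1}u_{k+s-1}}N\right)\right|^2\to0
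\end{equation}
for every fixed nonzero vector $(m_0,\ldots,m_{s-1})\in\Z^s$.

The numerator in~\eqref{eq:weyl} equals $\varphi(\vx_k)$, where $\varphi=m_0\varphi_0+\cdots+m_{s-1}\varphi_{s-1}$. This polynomial is nonconstant, since the $\varphi_i$ have distinct positive degrees in the last variable. Fix a positive integer $J$. Shifting $k$ by $0,\ldots,J-1$ and using the Cauchy inequality, we have
\[
\left|\frac1K\sum_{k\in\cK}\e\left(\frac{\varphi(\vx_k)}N\right)\right|^2
\le\frac2K\sum_{k\in\cK}\left|\frac1J\sum_{j=0}^{J-1}\e\left(\frac{\varphi(\vx_{k+j})}N\right)\right|^2+\frac{8J^2}{K^2}.
\]
We expand the square and average over $N$. With $F_{j,j'}=\varphi\circ g^j-\varphi\circ g^{j'}$, the left hand side of~\eqref{eq:weyl} is at most
\[
\frac2J+\frac{8J^2}{K^2}+\frac4{J^2}\sum_{0\le j'<j<J}\frac1K\sum_{k\in\cK}\left|\frac1X\sum_{N\le X}\e\left(\frac{F_{j,j'}(\vx_k)}N\right)\right|.
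\]
Each $F_{j,j'}$ is nonconstant by Corollary~\ref{cor:nonconstant}. By Proposition~\ref{prop:average}(a), the whole expression is $2/J+o(1)$. Letting $J\to\infty$ proves~\eqref{eq:weyl}. \qed

\subsection{Proof of Corollary~\ref{cor:period}}
Given $X$, take $k_0$ so large that the sequence is periodic from $k_0$ on modulo every $N\le X$. Take for $K\ge X$ a common multiple of the periods. Then $D_s(N;k_0,K)=D_s(N)$ for all $N\le X$, and Theorem~\ref{thm:main} shows that $D_s(N)$ has mean value zero for each $s$. The same is then true of the nonnegative function $\sum_{s\ge1}2^{-s}D_s(N)$, which therefore tends to zero along a set of density one. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}
We repeat the proof of Theorem~\ref{thm:main} with $s=1$. The numerators after differencing are now $m_0(q^j-q^{j'})q^k$ with $m_0\ne0$ and $j>j'$, and Proposition~\ref{prop:average}(b) applies to them. \qed

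\end{document}
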